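# Hyperbolicity is controlled by undistorted induced cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhang proved that a graph with no induced cycle longer than $k\ge4$ is $\frac12\lfloor k/2\rfloor$-hyperbolic. We prove the same sharp bound assuming only that the *15-bi-Lipschitz* induced cycles have length at most $k$. Unlike chordality, the resulting parameter is equivalent to hyperbolicity up to constant factors. We also bound hyperbolicity linearly by the length of the longest $K$-bi-Lipschitz induced cycle, for every $K>1+\sqrt2$. This lowers the constant 18 in Hume and Mackay's characterization of hyperbolic graphs to $1+\sqrt2+\varepsilon$. No constant below 2 is possible.

## 1. Introduction

Graphs are simple and connected, and may be infinite. We write $xy$ or $d(x,y)$ for the distance between two vertices. Let $\delta(x,y,u,v)$ be half the difference between the two largest of
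$$xy+uv,\qquad xu+yv,\qquad xv+yu .$$
The *hyperbolicity* $\delta(G)$ is the supremum of these half-integers. The graph is *hyperbolic* if $\delta(G)<\infty$.

A cycle $C$ of $G$ is *$K$-bi-Lipschitz* if $d_C(w,w')\le K\,d(w,w')$ for all vertices $w,w'$ of $C$. Define
$$\ell_K(G)=\sup\{|C| : C\text{ is an induced $K$-bi-Lipschitz cycle of }G\},$$
with $\ell_K(G)=0$ for a tree. A graph is *$k$-chordal* if it has no induced cycle longer than $k$. Such a graph has $\ell_K(G)\le k$ for every $K$.

### Previous results

Brinkmann, Koolen and Moulton [1] showed that chordal graphs are 1-hyperbolic. Wu and Zhang [10] proved that
$$G\text{ is $k$-chordal},\ k\ge4\quad\Longrightarrow\quad \delta(G)\le \tfrac12\lfloor k/2\rfloor,$$
and that equality occurs for every $k$. So the conclusion cannot be improved. The hypothesis, however, is far from necessary. As they observe, graphs of hyperbolicity at most 1 can have arbitrarily long induced cycles. Related results on slim triangles and on variants of chordality appear in [3, 7].

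Hume and Mackay [6, Proposition 5.1] proved that a graph is hyperbolic if and only if its 18-bi-Lipschitz cycles have bounded length. This criterion is applied in [2], and 18 is the best constant I know of in the literature. Earlier, Verbeek and Suri [8] related hyperbolicity quantitatively to the size of "quasi-cycles". I therefore do not claim as new that some linear relation holds at some large distortion.

### New results

**Theorem 1.** *If $\delta(G)>1$, then $\ell_{15}(G)\ge4\delta(G)$. Consequently, for every $k\ge4$,*
$$\ell_{15}(G)\le k\quad\Longrightarrow\quad\delta(G)\le\tfrac12\lfloor k/2\rfloor .$$

Theorem 1 contains both the Wu–Zhang theorem and the nontrivial direction of the Hume–Mackay criterion. The examples in [10] show that it is sharp for every $k$. The restriction $\delta(G)>1$ is needed, because some chordal graphs have hyperbolicity 1.

If one gives up the sharp coefficient, the distortion can be reduced much further.

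**Theorem 2.** *For every $K>1+\sqrt2$ there is a constant $C_K$ such that every graph satisfies $\delta(G)\le C_K\,\ell_K(G)$.*

The following complements use standard arguments.

**Proposition 3.**

(a) *For every $K\ge1$, every $K$-bi-Lipschitz cycle of $G$ has length at most $12K\lceil\log_2 6K\rceil\,\delta(G)+6K+6$.*

(b) *For $1\le K<2$, every $K$-bi-Lipschitz cycle of the grid $\mathbb Z^2$ has length at most $4K/(2-K)$, although $\delta(\mathbb Z^2)=\infty$.*

In particular, whenever $\delta(G)>1$,
$$4\delta(G)\le \ell_{15}(G)\le1260\,\delta(G)+96 .$$
Thus Theorem 1 estimates the hyperbolicity of every such graph to within an absolute factor, whereas the bound by chordality can be arbitrarily far off.

**Corollary 4.** *Fix $K>1+\sqrt2$. A graph is hyperbolic if and only if its induced $K$-bi-Lipschitz cycles have bounded length. This equivalence fails for every $K<2$.*

I do not settle the range $2\le K\le1+\sqrt2$, and I do not claim that 15 is optimal in Theorem 1.

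### Method

We map $G$ to the $\ell^1$-plane and find a closed walk of length $O(\delta)$ whose image goes around a rectangle with sides at least $\delta$. For Theorem 1, we shorten this walk subject to linear constraints that survive the removal of chords and shortcuts. For Theorem 2, we maximize enclosed area divided by a power of the length.

The use of an extremal quadruple comes from [1, 10]. The rectangle is the central cell of the tight span of four points [4]. Pulling back planar area along Lipschitz functions is a classical device of Besicovitch and Gromov; see [9] for isoperimetric criteria for hyperbolicity.

## 2. A short closed walk around a rectangle

To include the case $\delta(G)=\infty$, we localize. Let $\delta_N$ be the maximum of $\delta(x,y,u,v)$ over quadruples lying on a closed walk of length at most $N$. These are finite half-integers, nondecreasing in $N$, with supremum $\delta(G)$.

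Throughout Sections 2–4, fix $N$, put $\delta=\delta_N$, and assume $\delta>1$. Any four vertices on a closed walk of length at most $N$ satisfy
$$xy+uv\le\max(xu+yv,\ xv+yu)+2\delta. \tag{1}$$

**Lemma 5.** *There are vertices $x,u,y,v$ with $xu+uy+yv+vx\le N$ for which*
$$a=\tfrac12(xy+uv-xv-yu),\qquad b=\tfrac12(xy+uv-xu-yv)$$
*satisfy $b=\delta\le a\le\delta+\frac12$.*

*Proof.* Take a quadruple attaining $\delta_N$, labelled so that $xy+uv\ge xu+yv\ge xv+yu$. A closed walk through these vertices has length at least the total of two of the three sums. Hence $xu+uy+yv+vx\le N$, and $b=\delta\le a$. Among all quadruples with these two properties, choose one with $xu$ minimal.

Suppose $a\ge\delta+1$. The triangle inequality gives $a\le xu$, so $x\ne u$. Replace $x$ by its neighbour $x'$ on a geodesic to $u$. The perimeter does not increase. With $e=x'y-xy\ge-1$, the new parameters satisfy
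$$b'=\delta+\frac{e+1}2\ge\delta,\qquad a'\ge a+\frac{e-1}2\ge b'.$$
Thus $\delta(x',y,u,v)=b'$, and the definition of $\delta_N$ forces $b'=\delta$. This contradicts the minimality of $xu$. Since $a$ is a half-integer, $a\le\delta+\frac12$. ∎

The next lemma lets us cut off the corners of a geodesic quadrangle at bounded cost.

**Lemma 6.** *Let $x,u,v$ be any vertices with $xu+uv+vx\le N$. Let $P$ and $Q$ be geodesics from $x$ to $u$ and from $x$ to $v$, and let $R$ be an integer with $0\le R\le\frac12(xu+xv-uv)$. Then the vertices of $P$ and $Q$ at distance $R$ from $x$ are joined by a walk of length at most $6\delta$, all of whose vertices are within distance $R$ of $x$.*

*Proof.* If $R<2\delta$, walk through $x$. Otherwise put $i=R-\lfloor\delta\rfloor$ and $j=R-2\delta$. Take $p\in P$ and $q\in Q$ with $xp=i$ and $xq=j$. The vertices $x,p,u,v,q$ lie on a closed walk of length at most $N$.

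By (1) and the inequality $2i\le xu+xv-uv$,
$$pv+xu\le\max(i+uv,\ xu-i+xv)+2\delta=xu-i+xv+2\delta .$$
So $pv\le xv-i+2\delta$. A second application of (1) gives
$$pq+xv\le\max(i+xv-j,\ pv+j)+2\delta .$$
Since $i-j=\lceil\delta\rceil$, it follows that
$$pq\le\max(i-j,\ j-i+2\delta)+2\delta=\lceil\delta\rceil+2\delta .$$

Every vertex $w$ on a geodesic from $p$ to $q$ has $xw\le\frac12(i+j+pq)\le R+\frac12$, and hence $xw\le R$. Walk down $P$ to $p$, along this geodesic to $q$, and up $Q$. The total length is at most
$$\lfloor\delta\rfloor+(\lceil\delta\rceil+2\delta)+2\delta=6\delta. \qquad∎$$

Give $\mathbb R^2$ the $\ell^1$ norm $\|\cdot\|$. For a map $F=(X,Y):V(G)\to\mathbb R^2$, put
$$f_0=X,\qquad f_1=Y,\qquad f_2=-X,\qquad f_3=-Y,$$
with indices modulo 4. If $F$ is 1-Lipschitz, then so are all the functions $f_i$ and $f_i+f_{i+1}$. We regard edges as unit intervals, so a walk may be cut in the interior of an edge.

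**Proposition 7.** *There are a 1-Lipschitz map $F:V(G)\to(\frac18\mathbb Z)^2$ and a closed walk $W_0$, cut into consecutive arcs $Q_0,Q_1,Q_2,Q_3$, with the following properties.*

(i) *$\delta\le|Q_i|\le7\delta+\frac54$ for each $i$.*

(ii) *If a vertex $w$ occurs on $Q_i$ at arclength $s$ from its start and $s'$ from its end, then*
$$f_{i+1}(w)\ge\min(s,\delta/2),\qquad f_i(w)\ge\min(s',\delta/2).$$

(iii) *The polygon through the successive images of the vertices of $W_0$ goes once around the boundary of a rectangle of area at least $\delta^2$.*

*Proof.* Take $x,u,y,v,a,b$ from Lemma 5, and call these four vertices *corners*. Define nonnegative half-integers
$$\rho_x=\tfrac{xu+xv-uv}2,\quad \rho_u=\tfrac{ux+uy-xy}2,\quad \rho_y=\tfrac{yu+yv-uv}2,\quad \rho_v=\tfrac{vx+vy-xy}2,$$
and points
$$c_x=(\tfrac a2,\tfrac b2),\quad c_u=(-\tfrac a2,\tfrac b2),\quad c_y=(-\tfrac a2,-\tfrac b2),\quad c_v=(\tfrac a2,-\tfrac b2).$$
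Substitution shows that, for any two distinct corners $z,z'$,
$$d(z,z')=\rho_z+\rho_{z'}+\|c_z-c_{z'}\|. \tag{2}$$

*The map.* Put $h_z(w)=\max(0,\ d(w,z)-\rho_z)$. By (2), every vertex $w$ satisfies
$$h_z(w)+h_{z'}(w)\ge\|c_z-c_{z'}\|. \tag{3}$$
Let $\lambda_\pm(\xi,\eta)=\xi\pm\eta$, so that $\|\cdot\|=\max(|\lambda_+|,|\lambda_-|)$. Following McShane's extension formula, define $F$ by
$$\lambda_\pm(F(w))=\min_z\bigl(\lambda_\pm(c_z)+h_z(w)\bigr),$$
where $z$ runs over the corners. Both right-hand sides are 1-Lipschitz and take values in $\frac14\mathbb Z$. So $F$ is 1-Lipschitz and takes values in $(\frac18\mathbb Z)^2$.

For each corner $z$, the minimum is at most $\lambda_\pm(c_z)+h_z(w)$. By (3), it is at least $\lambda_\pm(c_z)-h_z(w)$. Therefore
$$\|F(w)-c_z\|\le h_z(w). \tag{4}$$
In particular, every vertex within distance $\rho_z$ of $z$ is mapped to $c_z$.

*The walk.* Choose geodesic sides from $v$ to $x$, from $x$ to $u$, from $u$ to $y$, and from $y$ to $v$. The *core* of the side from $z$ to $z'$ is the segment left after removing length $\rho_z$ at the start and $\rho_{z'}$ at the end. By (2), the cores have lengths $b,a,b,a$.

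A vertex $w$ in the core of this side gives equality in (3). The segment $c_zc_{z'}$ is parallel to an axis, so it is the only $\ell^1$-geodesic between its ends. By (4), $F(w)$ is the point of this segment at distance $h_z(w)$ from $c_z$.

At each corner $z$, remove the initial length $\lfloor\rho_z\rfloor$ from both incident sides. Join the two resulting ends using Lemma 6 with $R=\lfloor\rho_z\rfloor$. The lemma applies because any three corners have perimeter at most $N$. Call the resulting closed walk $W_0$.

The walk $W_0$ traverses the four cores in order. Between the two cores adjacent to $z$, it has length at most $6\delta+1$. That portion contains at least one vertex, and all its vertices are mapped to $c_z$. This proves (iii).

Cut $W_0$ at the midpoints of the cores. Let $Q_0$ run from the core of the side $vx$ to the core of the side $xu$, and number the other arcs cyclically. Each arc has length between $\frac{a+b}2$ and $\frac{a+b}2+6\delta+1$, which gives (i). On $Q_0$ we have
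$$F(w)=\bigl(\min(s',a/2),\ \min(s,b/2)\bigr).$$
This gives (ii) for $Q_0$, and the other arcs are symmetric. ∎

## 3. Proof of Theorem 1

**Lemma 8.** *Take $F$ and $W_0$ from Proposition 7. Suppose $K\ge1$ and $|Q_i|\le K\delta/2$ for all $i$. Then $G$ has an induced $K$-bi-Lipschitz cycle $C$ with $4\delta\le|C|\le|W_0|$.*

*Proof.* Put $T=K\delta/2$. A *timed walk* is a closed walk whose vertex occurrences are split into four consecutive nonempty blocks $B_0,\dots,B_3$, each occurrence carrying a time $t\in[0,T)$, subject to three conditions.

- **(A)** Give an occurrence in $B_i$ with time $t$ the global time $iT+t$. Global time increases by at least 1 at every step. For the closing step from $B_3$ to $B_0$, add $4T$ to the global time of the endpoint.
- **(B)** If $w\in B_i$ has time $t$, then $Kf_i(w)\ge T-t$ and $Kf_{i+1}(w)\ge t$.
- **(C)** If $w\in B_i$, then $\max(f_i(w),f_{i+1}(w))\ge\delta/2$ or $\min(f_i(w),f_{i+1}(w))>\frac12$.

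**Step 1: timed walks exist.** In $W_0$, let $B_i$ consist of the occurrences on $Q_i$ other than its terminal point. This block is nonempty because $|Q_i|>1$. In the notation of Proposition 7(ii), set $t=sT/|Q_i|$.

Condition (A) holds because $T\ge|Q_i|$ for all $i$. Since $s+s'=|Q_i|\ge\delta$, we have
$$\frac tK=\frac{s\delta}{2|Q_i|}\le\min(s,\delta/2),\qquad \frac{T-t}K=\frac{s'\delta}{2|Q_i|}\le\min(s',\delta/2).$$
So (B) follows from (ii). Finally, $\max(s,s')\ge\delta/2$, so (ii) gives the first alternative in (C).

Let $C$ be a timed walk of minimum length $n$. Then $n\le|W_0|$, and (A) gives $n\le4T$.

**Step 2: pairs in different blocks.** Let $w\in B_{i-1}$ and $w'\in B_i$ have times $t$ and $t'$. Since $f_{i+1}=-f_{i-1}$, condition (B) gives
$$K\,d(w,w')\ge Kf_{i-1}(w)+Kf_{i+1}(w')\ge T-t+t'>0 .$$
By (A), the forward arc from $w$ to $w'$ has at most $T-t+t'$ edges.

Now let $w\in B_i$ and $w'\in B_{i+2}$. By (B), the 1-Lipschitz function $f_i+f_{i+1}$ is at least $\delta/2$ at $w$ and at most $-\delta/2$ at $w'$. Hence
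$$d(w,w')\ge\delta>1,\qquad K\,d(w,w')\ge2T\ge n/2. \tag{5}$$

So occurrences in different blocks are distinct vertices and satisfy the bi-Lipschitz inequality.

**Step 3: pairs in one block.** No vertex is repeated within a block. Otherwise, deleting the closed subwalk between the two occurrences, and keeping the first occurrence, would give a shorter timed walk. Thus $C$ is a cycle.

Let $w$ precede $w'$ in $B_i$ by $m$ steps, with times $t$ and $t'$. Put $r=d(w,w')$ and suppose that $m>Kr$. By (A), $t'>t+Kr$. Replace the subpath from $w$ to $w'$ by a geodesic $w=z_0,z_1,\dots,z_r=w'$. For $0<j<r$, put $z_j$ in $B_i$ with time $t_j=t+Kj$.

Condition (A) still holds. For each new vertex,
$$Kf_i(z_j)\ge Kf_i(w)-Kj\ge T-t_j,$$
$$Kf_{i+1}(z_j)\ge Kf_{i+1}(w')-K(r-j)\ge t'-K(r-j)\ge t_j .$$
So (B) holds. Moreover, $t_j\ge K$ and $T-t_j\ge t'-t_j\ge K$. Hence $f_i(z_j)\ge1$ and $f_{i+1}(z_j)\ge1$, which gives (C).

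We have obtained a shorter timed walk, a contradiction. Together with Step 2, this shows that $C$ is $K$-bi-Lipschitz.

**Step 4: $C$ is induced.** By (5), no chord joins opposite blocks. Suppose a chord has its ends in one block or in two consecutive blocks. Delete the vertices lying between its ends within those blocks. Every block remains nonempty and (A)–(C) still hold. This contradicts minimality.

**Step 5: $n\ge4\delta$.** Fix $i$. Let $w$ be the last vertex of $B_{i-1}$ and $w'$ the first vertex of $B_i$. They are adjacent, so
$$f_{i-1}(w)+f_{i+1}(w')\le1.$$
Recall that $\delta/2>\frac12$. If $f_{i-1}(w)\le\frac12$, then (C) forces $f_i(w)\ge\delta/2$. Otherwise $f_{i+1}(w')\le\frac12$, and (C) forces $f_i(w')\ge\delta/2$.

Thus each of $X,Y,-X,-Y$ is at least $\delta/2$ somewhere on $C$. Each of $X$ and $Y$ therefore has total variation at least $2\delta$ around $C$. An edge contributes at most 1 to the sum of these two variations, so $n\ge4\delta$. ∎

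*Proof of Theorem 1.* Let $\delta=\delta_N>1$. If $\delta\ge\frac52$, then $7\delta+\frac54\le\frac{15}2\delta$, so Lemma 8 applies with $K=15$.

If $\delta\in\{\frac32,2\}$, then $7\delta+\frac54\le8\delta$, so Lemma 8 applies with $K=16$. It gives an induced cycle $C$ with
$$4\delta\le|C|\le28\delta+5\le61.$$
Distinct nonconsecutive vertices of $C$ have $d_C\le30$ and $d\ge2$. Hence this cycle is also 15-bi-Lipschitz.

So $\ell_{15}(G)\ge4\delta_N$ whenever $\delta_N>1$. Letting $N\to\infty$ proves the first assertion.

If $\ell_{15}(G)\le k$ with $k\ge4$, it follows that $\delta(G)\le\max(1,k/4)=k/4$. Since $2\delta(G)$ is an integer, $2\delta(G)\le\lfloor k/2\rfloor$. ∎

## 4. Proof of Theorem 2

Since $\ell_K$ is nondecreasing in $K$, we may assume $1+\sqrt2<K<3$. Define $p$ by
$$2^{1-1/p}=1+\frac1K .$$
Because $2^{1/3}<\frac43<1+\frac1K<\sqrt2$, we have $\frac32<p<2$. We prove the theorem with
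$$C_K=\tfrac94\cdot8^{p/(2-p)}.$$

The statement is trivial for trees. In any other graph a shortest cycle is isometric, so $\ell_K(G)\ge3$. This settles the case $\delta(G)\le1$. It remains to bound each $\delta=\delta_N>1$. Take $F$ and $W_0$ from Proposition 7, and note that $|W_0|\le28\delta+5\le32\delta$.

**Area.** For a closed walk $W$, let $A(W)=\oint X\,dY$, integrated along the polygon through the images of its vertices. Then $A(W)\in\frac1{128}\mathbb Z$, and $|A(W_0)|\ge\delta^2$ by Proposition 7(iii).

Let $V_X$ and $V_Y$ be the total variations of the two coordinates around this polygon. Then $V_X+V_Y\le|W|$. Along the polygon, $X$ stays within $V_X/4$ of the midpoint of its range, and subtracting a constant from $X$ does not change the integral. Consequently
$$|A(W)|\le\frac{V_XV_Y}4\le\frac{|W|^2}{16}. \tag{6}$$

**An extremal walk.** On closed walks with $0<|W|\le32\delta$, the ratio $|A(W)|/|W|^p$ takes finitely many values. Let $C$ attain the maximum $\mu$, and put $n=|C|$. Comparison with $W_0$, together with (6), gives
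$$\frac{\delta^2}{(32\delta)^p}\le\mu\le\frac{n^{2-p}}{16}.$$
Hence
$$n\ge4\delta\cdot8^{-p/(2-p)}. \tag{7}$$
Also $n\ge3$, because $A(C)\ne0$.

**Distortion.** Take two positions of $C$ at cyclic distance $m$, where $1\le m\le n/2$. Suppose their vertices are at distance $r<m$ in $G$.

A geodesic between them splits $C$ into closed walks of lengths $m+r$ and $n-m+r$, both less than $n$. The geodesic is traversed once in each direction, so the two signed areas add up to $A(C)$. The maximality of $\mu$ yields
$$n^p\le(m+r)^p+(n-m+r)^p. \tag{8}$$
The function $t\mapsto(t+m)^p-(t+r)^p$ is increasing, and $n-m\ge m$. Therefore
$$(m+r)^p\ge n^p-(n-m+r)^p\ge(2m)^p-(m+r)^p .$$
It follows that
$$r\ge(2^{1-1/p}-1)\,m=m/K.$$
In particular, distinct positions carry distinct vertices, and $C$ is a $K$-bi-Lipschitz cycle.

**Chords.** If $C$ is induced, then $n\le\ell_K(G)$. Otherwise, the ends of a chord have cyclic distance 2, since $K<3$. Inequality (8) with $m=2$ and $r=1$ gives
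$$1\le(3/n)^p+(1-1/n)^p\le(3/n)^{3/2}+1-1/n,$$
so $n\le27\le9\ell_K(G)$.

In both cases $n\le9\ell_K(G)$, and (7) gives $\delta_N\le C_K\ell_K(G)$. Let $N\to\infty$. ∎

## 5. Proof of Proposition 3

**(a)** We use Gromov's tree approximation theorem [5, Chapter 2, Theorem 12]:

> If a metric space with at most $2^j+2$ points has four-point hyperbolicity at most $\delta$, there is a map $\Phi$ from it to a metric tree such that $d(w,w')-2j\delta\le d(\Phi w,\Phi w')\le d(w,w')$ for all $w,w'$.

Assume $\delta(G)<\infty$, and let $C$ be a $K$-bi-Lipschitz cycle of length $n$. Put $j=\lceil\log_2 6K\rceil$, and choose a multiple $m$ of 3 with $2^j\le m\le2^j+2$. Apply the theorem to the sample vertices at positions $\lfloor in/m\rfloor$, for $0\le i<m$. Cyclically consecutive samples are at distance at most
$$h=\lceil n/m\rceil\le\frac n{6K}+1.$$

The samples with $i=0,\ m/3,\ 2m/3$ divide $C$ into three closed arcs, each of length at least $\lfloor n/3\rfloor$. Join the images of consecutive samples by geodesics in the tree. The three resulting curves all pass through the median of the images of the three division points. So each arc contains a sample whose image is within $h/2$ of this median. These three samples are pairwise within distance $h+2j\delta(G)$ in $G$.

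Two of them are at distance at least $\lfloor n/3\rfloor$ in $C$. Otherwise all three would lie on an arc shorter than $\lfloor n/3\rfloor$, and such an arc cannot meet all three closed arcs. Hence
$$\frac n3-1\le K\bigl(h+2j\delta(G)\bigr)\le\frac n6+K+2Kj\,\delta(G),$$
which is the claimed bound.

**(b)** The corners of a square of side $t$ show that $\delta(\mathbb Z^2)\ge t$ for every $t$.

Let $c_0,\dots,c_{n-1}$ be a $K$-bi-Lipschitz cycle in $\mathbb Z^2$; its length $n$ is even. Its bounding box has perimeter at most $n$. After possibly exchanging the coordinates, the height of the box is at most $n/4$.

The first coordinate of $c_{i+n/2}-c_i$ changes by at most 2 when $i$ increases by 1, and it is negated when $i$ increases by $n/2$. So for some $i$ it has absolute value at most 1. For that $i$,
$$\frac n2\le K\,d(c_i,c_{i+n/2})\le K\Bigl(\frac n4+1\Bigr).$$
Thus $n\le4K/(2-K)$. ∎

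Corollary 4 follows from Theorem 2 and Proposition 3.
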